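# Instrumental variables with ranked treatments: Necessary and sufficient conditions for identifying payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which payoffs to unordered treatments an instrument identifies when the analyst also observes next-best alternatives. The payoff of one treatment over another for a group is identified if and only if the size of the group is identified and every member takes each of the two treatments at some instrument value. This holds for any instrument, any number of treatments, and any choice model that leaves the level of tastes unrestricted. No coarser record of rankings has this property. In the additive random utility model with complete rankings, we then characterize all identified groups and margins. A group qualifies when its members take both treatments and its corners lie in the support of the instrument. For $J$ treatments, $\lceil\log_2J\rceil$ continuous instruments are necessary and, if suitably chosen, sufficient to identify all margins. Finally, with $J-1$ continuous instruments, reported rankings restore identification even when irrelevance fails and the reported next-best alternatives are wrong.

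## 1 Introduction

With a binary treatment, an instrumental variable (IV) that identifies the share of compliers also identifies their average treatment effect (Imbens and Angrist, 1994). With several unordered treatments, the two come apart. The analyst may know how many people an instrument moves from one treatment to another and still not know what they gain, because their outcomes are pooled with those of people arriving from elsewhere.

Kirkeboen, Leuven and Mogstad (2016) overcome this problem by conditioning on next-best alternatives. They require the stated next-best alternative to be correct, and each instrument to be irrelevant to the choice among the treatments it does not target. Heinesen, Hvid, Kirkebøen, Leuven and Mogstad (2022) derive the bias from violations of these assumptions, and reject their conjunction in both Norwegian and Danish data. This leaves open what instruments and rankings identify in general, and whether either assumption can be dispensed with.¹

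In Section 2, we prove our main result. Once next-best alternatives are observed, the local average treatment effect (LATE) of a group is identified exactly when its population share is identified and its members take both treatments. The result needs no monotonicity, irrelevance or additive utility. It gives an explicit rule that turns any first-stage formula for a share into a formula for a payoff.²

In Section 3, we characterize the identified groups in the additive random utility model. The criterion covers discrete, continuous and mixed instruments. It shows which arms must be added to a design when irrelevance fails. It also shows that factorial designs with equal subsidy steps identify the outcomes of every principal stratum under every treatment it takes.

In Section 4, we give a necessary and sufficient condition for identifying the payoff on a margin of indifference. We then drop both assumptions of Kirkeboen et al. (2016). With enough continuous variation, error-prone reports of first and second choices reveal how the instrument moves utilities. This identifies the payoffs of compliers, irrelevance defiers and next-best defiers.³

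> ¹ Bhuller and Sigstad (2024) and Nibbering, Oosterveen and Silva (2026) study when 2SLS with multiple or clustered treatments has a causal interpretation. Bengtsson and Engström (2026) interpret it as the effect of expanding capacity. Lee and Salanié (2026) study targeting instruments without next-best data, and Kaji (2026) uses stated preferences in the design of experiments.
>
> ² The closest general results are those of Heckman and Pinto (2018), Navjeevan, Pinto and Santos (2023) and Goff (2024), who give linear conditions for identification that are checked model by model. For finite instruments and choice data, Goff's results imply that an identified LATE has an identified share. Our contribution is the converse, which is false for choice data.
>
> ³ Heckman, Urzua and Vytlacil (2008) and Mountjoy (2022) use instruments known to be treatment-specific, and Lee and Salanié (2018) use identified thresholds. In Section 4.2 we assume neither. Second-choice data have long been used to estimate parametric demand systems (Berry, Levinsohn and Pakes, 2004).

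## 2 IV with next-best alternatives

### 2.1 Models and assumptions

There are $J\ge3$ treatments, indexed by $\mathcal J=\{0,\dots,J-1\}$, and an instrument $Z$ with arbitrary support. A *choice model* is a measurable set $\Theta$ of types. At instrument value $z$, type $\theta$ has a strict ranking $r^z(\theta)$ of the treatments, jointly measurable in $(\theta,z)$. The first entry is her choice $d^z$ and the second is her next-best alternative $n^z$. We write $r,d,n$ for the realized values, $d_j=\mathbb 1[d=j]$, and $y^j$ for the potential outcomes.

**Assumption 1.** *IV Assumptions*

- (a) **Exclusion:** $y=y^d$.
- (b) **Independence:** $(\theta,y^0,\dots,y^{J-1})\perp Z$.
- (c) **Record:** The analyst observes $y$, $Z$ and a *record*, which is either the pair $(d,n)$ or the complete ranking $r$.

A *population* is any distribution of types and integrable potential outcomes. A parameter is *identified* if any two populations that generate the same data give it the same value. A *group* is a nonempty measurable set $G\subseteq\Theta$. When we condition on $G$, we compare only populations with $P(G)>0$.

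For a ranking $\pi$ and a set $S\subseteq\mathcal J$, let $S\cdot\pi$ be the ranking that moves $S$ to the top and preserves the order within $S$ and within its complement.

**Assumption 2.** *Unrestricted Tastes.* For each $S$ there is a measurable map $p_S:\Theta\to\Theta$ with $r^z(p_S\theta)=S\cdot r^z(\theta)$ for all $z$ and $\theta$.

The model thus does not rule out a person who is like $\theta$ but has an overriding taste for $S$. Such people need not exist in the population. With a binary treatment, the assumption says that always takers and never takers are admissible.

Assumption 2 holds whenever utility is $u_a(z,\xi)-\varepsilon_a$ with $u_a$ bounded in $z$ and $\varepsilon$ unrestricted, however $\xi$ and $z$ interact. For a finite instrument, it also holds when $\Theta$ is defined by any list of restrictions of the form "no one who prefers $a$ to $b$ at $z$ prefers $b$ to $a$ at $z'$". The reason is that $p_S$ either preserves a comparison or makes it constant in $z$.

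### 2.2 Principal strata

A principal stratum is a group whose members share the same potential choices. To see the problem, consider three treatments and three instrument values. Value 1 subsidizes treatment 1, and value 2 subsidizes treatments 1 and 2 equally. Going from $z=0$ to $z=1$ can only move treatment 1 up, going from 1 to 2 can only move treatment 2 up, and going from 0 to 2 can only move treatment 0 down. Table 1 lists the resulting strata. They are the ones Pinto (2022) derives for the Moving to Opportunity experiment.

**Table 1.** Principal strata in a nested subsidy design

| Group | $(d^0,d^1,d^2)$ | Share |
|---|---|---|
| Always takers | $(0,0,0)$ | $P_{0,2}$ |
| | $(1,1,1)$ | $P_{1,0}$ |
| | $(2,2,2)$ | $P_{2,1}$ |
| Partial compliers | $(0,1,1)$ | $P_{1,2}-P_{1,0}$ |
| | $(0,0,2)$ | $P_{0,1}-P_{0,2}$ |
| | $(2,1,2)$ | $P_{2,0}-P_{2,1}$ |
| Full compliers | $(0,1,2)$ | $1-P_{2,0}-P_{0,1}-P_{1,2}$ |

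**Note:** $P_{j,z}=P(d=j\mid Z=z)$.

Choice data identify all seven shares but no payoff for any stratum. For instance, $(0,1,2)$ and $(2,1,2)$ both take treatment 1 only at $z=1$, so their values of $y^1$ cannot be separated. The same problem arises for $y^0$ in $(0,1,1)$ and for $y^2$ in $(0,0,2)$.

### 2.3 Identification result

**Proposition 1.** *Suppose Assumptions 1–2 hold. For any group $G$ and treatments $j\ne k$, the following are equivalent:*

- *(i) $\mathbb E[y^j-y^k\mid G]$ is identified.*
- *(ii) The distributions of $y^j$ and of $y^k$ in $G$ are identified.*
- *(iii) $P(G)$ is identified, and every type in $G$ takes $j$ at some instrument value and $k$ at some instrument value.*

*Proof.* See Appendix A. ∎

The proof is constructive. For a ranking $\pi$ and a set $A\subseteq\mathcal J\setminus\{\pi_1\}$, let $\pi^A$ list $A$ first, in reverse order, followed by the other treatments in their original order. For a function $f$ of rankings, define⁴

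$$Kf(\pi)=\sum_{A\subseteq\mathcal J\setminus\{\pi_1\}}(-1)^{|A|}f(\pi^A).\tag{1}$$

If $f$ depends only on the first two places, then so does $Kf$:

$$Kf=c(n)-c(d),\qquad c(b)=\sum_{a\ne b}f(a,b).\tag{2}$$

If $f$ depends only on the choice, this reduces to $Kf=f(d)-f(n)$.

**Corollary 1.** *Suppose Assumptions 1–2 hold and $Z$ takes finitely many values, each with positive probability. Then $P(G)$ is identified if and only if there are functions $f_z$ of the record with $\mathbb 1_G=\sum_zf_z(r^z)$ on $\Theta$. In that case, if every type in $G$ sometimes takes $j$,*

$$\mathbb E[g(y^j)\mathbb 1_G]=\sum_z\mathbb E\big[g(y)\,d_j\,Kf_z(r)\mid Z=z\big]\tag{3}$$

*for every $g$ with $g(y^j)$ integrable.*

The logic is simplest when the share is a function of choices, $\mathbb 1_G=\sum_zf_z(d^z)$. This identity also holds for a person who is like $\theta$ but refuses $j$. She is not in $G$, and she takes her next-best alternative whenever $\theta$ takes $j$. Subtracting her identity from that of $\theta$ gives

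$$\mathbb 1_G=\sum_z\mathbb 1[d^z=j]\,\big(f_z(j)-f_z(n^z)\big).$$

Every term on the right is nonzero only when $y^j$ is observed.

Suppose a binary instrument can only move treatment 1 up, and take $\mathbb 1_G=\mathbb 1[d^0=0]-\mathbb 1[d^1=0]$. Then (3) yields the estimand of Kirkeboen et al. (2016). In Table 1, it identifies the outcome distribution of every stratum under every treatment the stratum takes. For the full compliers,

$$\mathbb E[y^1\mathbb 1_G]=\mathbb E[y\,d_1\mathbb 1[n=2]\mid Z=0]+\mathbb E[y\,d_1\mathbb 1[n=0]\mid Z=1]-\mathbb E[y\,d_1\mid Z=2].$$

The result also lets us compare all treatments on the same people. Give each treatment $a\ge1$ its own cross-randomized binary encouragement $z_a$, which can only move $a$ up. Let $G$ consist of those who, for every $a$, prefer $a$ to 0 exactly when $z_a=1$. Then

$$\mathbb 1_G=\sum_z(-1)^{z_1+\dots+z_{J-1}}\mathbb 1[d^z=0],$$

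and members of $G$ take every treatment at some $z$. Hence all their pairwise payoffs are identified.

No less information will do.

**Proposition 2.** *Suppose the record is a function of the ranking that reveals the choice but does not always reveal the next-best alternative. Then there is a model satisfying Assumptions 1(a), 1(b) and 2, and a group in it, for which (iii) holds and (i) fails.*

*Proof.* See Appendix A. ∎

> ⁴ $K$ is dual to the Dynkin left-bracketing operator of free Lie algebras. Its expansion in Lemma 1(a) is classical; see Aguiar and Mahajan (2017). We prove the properties we use. Equation (3) plays the role that Abadie's (2003) weights play for a binary treatment.

## 3 Which groups have identified payoffs

### 3.1 Assuming additive utility

Only utility differences matter, so we work in $E=\mathbb R^J/\mathbb R(1,\dots,1)$. Let $e_S$ be the indicator vector of $S$, and $e_a=e_{\{a\}}$.

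**Assumption 3.** *Additive Random Utility*

- (a) **Choice:** The type is $\varepsilon\in E$, which has a density. Treatments are ranked by $v_a(z)-\varepsilon_a$.
- (b) **Index:** The function $v$ is known, and the support $V\subset E$ of $v(Z)$ is bounded.
- (c) **Record:** The complete ranking is observed.

For $J=3$, the complete ranking is the same as $(d,n)$. We write $r(v,\varepsilon)$, or $r(v)$, for the ranking at index value $v$, and $d(v)$ for the choice. A person with $\varepsilon=v$ is indifferent among all treatments at $v$.

Call a group *behavioral* if it has positive Lebesgue measure and membership depends only on the rankings at finitely many points of $E$. These points need not lie in $V$. Near any $u\in E$, membership depends only on the ranking at $u$. That is, $\mathbb 1_G(\varepsilon)=G_u(r(u,\varepsilon))$ for almost all $\varepsilon$ near $u$, for a unique function $G_u$.

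We call $u$ a *corner* of $G$ if $KG_u\ne0$. Appendix B shows that there are finitely many corners, and that the corners of a convex polyhedron are its vertices.

**Proposition 3.** *Suppose Assumptions 1 and 3 hold, and let $G$ be behavioral. Then $\mathbb E[y^j-y^k\mid G]$ is identified if and only if*

- *(a) almost every type in $G$ takes $j$ at some $v\in V$ and $k$ at some $v\in V$, and*
- *(b) every corner of $G$ lies in $V$.*

*Under (b), for any $j$ that almost every type in $G$ takes at some $v\in V$,*

$$\mathbb E[g(y^j)\mathbb 1_G]=\sum_{\text{corners }u}\mathbb E\big[g(y)\,d_j\,KG_u(r)\mid v(Z)=u\big].\tag{4}$$

*Proof.* See Appendix B. ∎

With two treatments, the analogous statement is that a LATE is identified for an interval of types whose endpoints lie in the support of the instrument. Here the corners take the place of the endpoints.⁵ The necessity part applies a fortiori when the index is unknown.

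### 3.2 When irrelevance fails

Consider a move from $v$ to $v'$, both in $V$. Let $t=v'-v$ and define

$$\gamma(s)=v+\big((t_a-s)^+\big)_{a\in\mathcal J}.\tag{5}$$

This is the index obtained by cutting every subsidy $t_a$ by $s$, stopping at zero.

**Corollary 2.** *Suppose Assumptions 1 and 3 hold and $t_k>t_j$. The payoff of the group $\{d(v)=j,\ d(v')=k\}$ is identified if and only if $\gamma(t_a)\in V$ for every $a$ with $t_j\le t_a\le t_k$. If $V=\{v,v'\}$, this happens if and only if the coordinates of $t$ take only two values.*

A binary instrument must therefore act as a uniform subsidy to some set of treatments. Irrelevance is the case in which this set has one member.

Suppose instead that $J=3$ and $t_1>t_2>t_0$. The instrument then moves people from 0 to 1, from 0 to 2, and from 2 to 1. These are the compliers, irrelevance defiers and next-best defiers of Heinesen et al. (2022). None of their payoffs is identified from $v$ and $v'$. The one additional arm $v+(t_1-t_2)e_1$ identifies all three, and no collection of other finitely many arms identifies any of them.

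### 3.3 Designs that identify every stratum

**Corollary 3.** *Suppose Assumptions 1 and 3 hold and*
$$V=\{v\in\delta\mathbb Z^J: v_a-v_b\le c_{ab}\text{ for all }a,b\}$$
*for some $\delta>0$ and constants $c_{ab}$. Then the share of every principal stratum is identified, and so is its outcome distribution under every treatment that it takes.*

This covers factorial designs in which each subsidy varies in steps of $\delta$. It also covers the design with the $J$ arms $\delta(e_1+\dots+e_i)$, $i=0,\dots,J-1$. In that design, the stratum $\varepsilon_0+\delta>\varepsilon_1>\dots>\varepsilon_{J-1}>\varepsilon_0$ takes treatment $i$ in arm $i$. So $J$ instrument values identify all pairwise payoffs for a single group.

> ⁵ The proof decomposes a polyhedral set into cones at its vertices, in the spirit of Brion (1988) and Lawrence (1991). What we need is that the cones can all be taken to be observable events on which the same treatment is chosen.

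## 4 Payoffs at the margin

### 4.1 How many instruments are needed

**Assumption 4.** *Regularity.* The density $q$ of $\varepsilon$ is positive and continuous, the functions $m_a=\mathbb E[y^a\mid\varepsilon]\,q$ are continuous, and $q$ and $m_a$ are $O((1+\|\varepsilon\|)^{-J})$.

Let $M_j(v)=\mathbb E[y^j\mathbb 1[d(v)=j]]$ and $P_j(v)=P(d(v)=j)$. The derivatives $-\partial_kM_j$, $-\partial_jM_k$ and $-\partial_kP_j$ are the integrals of $m_j$, $m_k$ and $q$ over the set of types for whom $j$ and $k$ are tied at the top. The payoff on this margin is therefore

$$\mathrm{MTE}_{jk}(v)=\frac{\partial_kM_j(v)-\partial_jM_k(v)}{\partial_kP_j(v)}.\tag{6}$$

This is the argument of Mountjoy (2022). It identifies all margins if the index can be moved in all $J-1$ directions. We ask what happens if it cannot.

Let $V$ be convex, and let $T=\operatorname{span}(V-V)$ be the space of directions in which the instrument moves the index. We say that $T$ *splits* a set $A\subseteq\mathcal J$ if some $t\in T$ takes exactly two distinct values on $A$.

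**Proposition 4.** *Suppose Assumptions 1, 3 and 4 hold, $V$ is convex, and $v^\circ$ lies in its relative interior. Then $\mathrm{MTE}_{jk}(v^\circ)$ is identified if and only if $T$ splits every set of treatments that contains both $j$ and $k$.*

*Proof.* See Appendix C. ∎

**Corollary 4.** *Under these assumptions, all margins can be identified only if $\dim T\ge\lceil\log_2J\rceil$, and this bound is attained. If $T$ contains no $e_S$ with $\emptyset\ne S\subsetneq\mathcal J$, no margin is identified.*

To attain the bound, let instrument $i$ subsidize the treatments whose $i$th binary digit is one. Four instruments then identify all 120 margins among 16 treatments. By contrast, fewer than $J-1$ instruments in general position identify no margin, even with complete rankings.

### 4.2 Assuming neither irrelevance nor next-best

We now let the index be unknown and the reported rankings be wrong.

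**Assumption 5.** *Fallible Reports*

- (a) **Choice:** $y=y^d$, where $d$ maximizes $v_a(Z)-\varepsilon_a$ and $v$ is unknown and continuous.
- (b) **Reports:** The analyst observes $(y,d,Z)$ and the top two treatments according to $v_a(Z)-\eta_a$, where $\eta$ has a positive density on $E$.
- (c) **Independence:** $(\varepsilon,\eta,y^0,\dots,y^{J-1})\perp Z$.
- (d) **Rank:** $Z$ has a positive density on an open connected set $\mathcal Z\subseteq\mathbb R^L$, and $V=v(\mathcal Z)$ is open in $E$.

The dependence between $\eta$, $\varepsilon$ and the outcomes is unrestricted. The reported next-best alternative may be wrong for any share of the population, and the errors may be related to payoffs. Each component of $Z$ may move the utility of every treatment. What matters is that reports and choices respond to the same index.

**Proposition 5.** *Suppose Assumptions 4–5 hold. Then $v$ is identified up to location and positive scale, and $\mathrm{MTE}_{jk}(v(z))$ is identified for all $j\neq k$ and all $z$.*

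*Moreover, let $G=\{d^z=j,\ d^{z'}=k\}$, and define $t$ and $\gamma$ from $v(z)$ and $v(z')$ as in (5). If $t_k>t_j$ and $\gamma(s)\in V$ for $s\in[t_j,t_k]$, then the share and payoff of $G$ are identified by*

$$P(G)=-\int_{t_j}^{t_k}\partial_kP_j(\gamma(s))\,ds,\qquad \mathbb E[(y^k-y^j)\mathbb 1_G]=\int_{t_j}^{t_k}(\partial_kM_j-\partial_jM_k)(\gamma(s))\,ds.\tag{7}$$

*Proof.* See Appendix D. ∎

The reports are never used to classify individuals. They reveal which changes in $Z$ affect only treatment $a$: these are the changes that leave the distribution of the best reported alternative other than $a$ unchanged. The condition on $\gamma$ holds for all $z,z'$ if $V$ is a box in the coordinates $v_a-v_0$. In that case the shares and payoffs of the compliers and of both kinds of defiers are all identified.

## 5 Conclusion

We showed that next-best data reduce the identification of a LATE to the identification of a share, and that no coarser record of rankings does so. For additive utility we characterized the identified groups and margins. We also showed that continuous instruments can substitute for both irrelevance and accurate reports.

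The results have limits. Propositions 1, 3 and 4 use the ranking held at the realized value of the instrument, and the last two take the index as known. Proposition 5 requires reports that respond to a continuous instrument. It does not repair a design that has only admission cutoffs and lists submitted before the cutoffs are known. For new experiments, the results give a concrete reason to ask participants what they would have chosen had their actual choice been unavailable.

# Appendix

## A Proof of Identification Result

### A.1 The Operator K

Let $K_jf(\pi)=\mathbb 1[\pi_1=j]\,Kf(\pi)$. For an ordered partition $F=(B_1,\dots,B_m)$ of $\mathcal J$, write $|F|=m$. Let $F\cdot\pi$ list the blocks in order, each internally ordered as in $\pi$. Let $\mathcal F_j$ be the set of ordered partitions with $j$ in the last block.

**Lemma 1.** *(a) $K_jf(\pi)=\sum_{F\in\mathcal F_j}(-1)^{|F|-1}f(F\cdot\pi)$. (b) If $f$ depends only on the first two places, then (2) holds.*

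*Proof.* (a) Fix a ranking $\sigma$ with $\sigma_p=j$. Let $I$ be the set of positions $i$ such that $\pi$ ranks $\sigma_{i+1}$ above $\sigma_i$. The $F\in\mathcal F_j$ with $F\cdot\pi=\sigma$ are obtained by cutting $\sigma$ after each position in a set $C$ with $I\subseteq C\subseteq\{1,\dots,p-1\}$.

The coefficient of $f(\sigma)$ on the right is therefore $\sum_C(-1)^{|C|}$. It equals $(-1)^{p-1}$ if $I=\{1,\dots,p-1\}$ and zero otherwise. The first case occurs exactly when $\pi_1=j$ and $\sigma=\pi^A$ with $A=\{\sigma_1,\dots,\sigma_{p-1}\}$.

(b) Let $\pi$ begin with $(d,n)$. In (1), the empty set contributes $f(d,n)$, and the singletons contribute $-\sum_{a\ne d}f(a,d)$.

If $|A|\ge2$, then $\pi^A$ begins with $(a,b)$, the lowest and second-lowest members of $A$. Given $(a,b)$, the rest of $A$ is an arbitrary subset of the treatments ranked strictly between $d$ and $b$. The signs cancel unless there are no such treatments, that is, unless $b=n$. These sets thus contribute $\sum_{a\ne d,n}f(a,n)$. The total is $c(n)-c(d)$. ∎

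For $F\in\mathcal F_j$, put $p_F=p_{B_1}\circ\dots\circ p_{B_{m-1}}$, the identity if $m=1$. Then $r^z(p_F\theta)=F\cdot r^z(\theta)$. If $m\ge2$, the type $p_F\theta$ always chooses from $B_1$ and so never takes $j$. Hence, if every type in $G$ sometimes takes $j$,

$$\sum_{F\in\mathcal F_j}(-1)^{|F|-1}\mathbb 1_G(p_F\theta)=\mathbb 1_G(\theta).\tag{8}$$

### A.2 Proof of Proposition 1

*(iii) implies (ii).* Take two populations that generate the same data, with expectations $\mathbb E$ and $\mathbb E^*$. For bounded measurable $g$, define finite signed measures on $\Theta$ by

$$\nu(B)=\mathbb E[g(y^j)\mathbb 1[\theta\in B]]-\mathbb E^*[g(y^j)\mathbb 1[\theta\in B]],\qquad \nu'=\sum_{F\in\mathcal F_j}(-1)^{|F|-1}\,\nu\circ p_F^{-1}.$$

Let $f$ be any function of the record. By Lemma 1(b), $K_jf$ is also a function of the record, and it vanishes unless $j$ is chosen. By Assumption 1, $\mathbb E[g(y^j)K_jf(r^z)]=\mathbb E[g(y)K_jf(r)\mid Z=z]$, which is the same in both populations. Lemma 1(a) therefore gives

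$$\int f(r^z)\,d\nu'=\int K_jf(r^z)\,d\nu=0\quad\text{for almost every }z.$$

Taking $f=1$ shows that the positive and negative parts of $\nu'$ have equal mass. If this mass is nonzero, normalize both parts to be distributions of types, and set all outcomes to zero. By the last display, the resulting populations generate the same data. Since $P(G)$ is identified, they give $G$ the same probability. So in either case $\nu'(G)=0$.

By (8), $\nu(G)=\nu'(G)=0$. Thus $\mathbb E[g(y^j)\mathbb 1_G]$ is identified, and dividing by $P(G)$ identifies the distribution of $y^j$ in $G$. The same argument applies to $k$.

*(ii) implies (i).* This is immediate.

*(i) implies (iii).* If some $\theta\in G$ never takes $j$, put all mass on $\theta$. Then $y^j$ can be changed without changing the data, contradicting (i). The same holds for $k$.

If $P(G)$ is not identified, there are type distributions $Q_1,Q_2$ that generate the same distribution of the record and $Z$, with $Q_1(G)\ne Q_2(G)$. Form a population by tossing a fair coin. On heads, draw $\theta$ from $Q_1$ and set $y^j=1$. On tails, draw $\theta$ from $Q_2$ and set $y^j=0$. Set all other outcomes to zero. Exchanging $Q_1$ and $Q_2$ leaves the data unchanged, but changes the payoff in $G$ from $Q_1(G)/(Q_1(G)+Q_2(G))$ to $Q_2(G)/(Q_1(G)+Q_2(G))$. ∎

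### A.3 Proof of Corollary 1

If $\mathbb 1_G=\sum_zf_z(r^z)$, then $P(G)$ is clearly identified. Otherwise $\mathbb 1_G$ lies outside the finite-dimensional space of all such sums. Some finitely supported signed measure then annihilates that space but not $\mathbb 1_G$. Its normalized positive and negative parts generate the same data and different shares.

For (3), evaluate the identity $\mathbb 1_G=\sum_zf_z(r^z)$ at each $p_F\theta$, and sum with signs $(-1)^{|F|-1}$. By (8) and Lemma 1(a), $\mathbb 1_G=\sum_zK_jf_z(r^z)$. Multiply by $g(y^j)$ and take expectations. ∎

### A.4 Proof of Proposition 2

There are rankings $\pi=(k,j,\dots)$ and $\pi'=(k,l,\dots)$ with $j\ne l$ and the same record. Consider the model in which a binary instrument can only move $k$ up, leaving other comparisons unchanged. It satisfies Assumption 2. The group $G=\{d^0=j,\ d^1=k\}$ satisfies (iii), because $\mathbb 1_G=\mathbb 1[d^0=j]-\mathbb 1[d^1=j]$.

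Let $\theta$ and $\theta'$ have rankings $\pi$ and $\pi'$ at $z=1$, and the same rankings with the first two places exchanged at $z=0$. Only $\theta$ is in $G$. Give each type probability one half. Set $y^k=1$ for one of them and all other outcomes to zero. The data do not depend on which type has $y^k=1$, but the payoff in $G$ does. ∎

## B Proof of Identification by Corners

### B.1 Decomposition into Cones

Let $\mathcal N$ be the span of the functions of rankings that, for some nonempty proper $S$, depend only on the order within $S$ and the order within $S^c$.

**Lemma 2.**

- *(a) $K_jf=f$ if $f$ vanishes whenever $\pi_1\ne j$. Moreover, $K_jf=0$ if and only if $f\in\mathcal N$.*
- *(b) Let $\ell$ be linear on $E$, with $\ell(e_S)\ne0$ for all nonempty proper $S$. If $f\in\mathcal N$ and $f(r(u,\varepsilon))=0$ almost everywhere on $\{\ell(\varepsilon)<\ell(u)\}$, then $f=0$.*

*Proof.* (a) The first claim holds because only $A=\emptyset$ contributes to (1).

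Next let $f$ depend only on the orders within $S$ and $S^c$, where we may take $j\notin S$. Given $\pi$ with $\pi_1=j$, let $a$ be its highest-ranked member of $S$. For $A\not\ni a$, the rankings $\pi^A$ and $\pi^{A\cup\{a\}}$ differ only in that $a$ passes the treatments ranked above it in $\pi$. None of these is in $S$. The terms of (1) thus cancel in pairs, and $K_j$ annihilates $\mathcal N$.

Conversely, suppose $\pi_1\ne j$, and let $S$ be the set ranked above $j$. The indicator of the rankings that agree with $\pi$ within $S$ and within $S^c$ belongs to $\mathcal N$. Every such ranking other than $\pi$ places $j$ higher. By induction on the position of $j$, every $f$ can be written $f_0+f_1$, with $f_0\in\mathcal N$ and $f_1$ vanishing when $\pi_1\ne j$. Then $K_jf=f_1$, so $K_jf=0$ implies $f\in\mathcal N$.

(b) Let $H(\varepsilon)=f(r(u,\varepsilon))$. Since $e_{S^c}=-e_S$ in $E$, $H$ is a sum of functions that are each invariant under translation by some $e_S$ with $\ell(e_S)>0$. The product of the commuting operators $H\mapsto H-H(\cdot-e_S)$ over these $S$ therefore annihilates $H$. Near $u$, all the shifted terms in this product vanish by hypothesis. So $H=0$ almost everywhere near $u$, and $f=0$. ∎

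It follows that $u$ is a corner of $G$ if and only if $G_u\notin\mathcal N$, and if and only if $K_jG_u\ne0$ for any one $j$.

Suppose $G$ is defined by the rankings at $v^1,\dots,v^m$. Join $a$ and $b$ whenever $u_a-u_b=v^i_a-v^i_b$ for some $i$. If this graph is disconnected, then $G_u\in\mathcal N$. It is connected for only finitely many $u$, so there are finitely many corners.

Now let $G$ be a convex polyhedron defined by bounds on the differences $\varepsilon_a-\varepsilon_b$. Away from its vertices, the graph of binding constraints is disconnected, so $G_u\in\mathcal N$. At a vertex, the tangent cone is pointed and lies in a half-space as in Lemma 2(b), so $G_u\notin\mathcal N$. The corners are thus the vertices.

From here on, we identify $E$ with $\mathbb R^{J-1}$ by setting coordinate $j$ to zero. The types who choose $j$ at $u$ then form the orthant $\{\varepsilon:\varepsilon_a>u_a\text{ for all }a\ne j\}$.

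**Lemma 3.** *If a behavioral group $G$ is contained, up to a null set, in such an orthant, then almost everywhere*

$$\mathbb 1_G(\varepsilon)=\sum_{\text{corners }u}K_jG_u(r(u,\varepsilon)).\tag{9}$$

*Proof.* Let $w$ be the left side minus the right side, and define its local patterns $w_u$ in the same way as $G_u$. At any $u'\ne u$, the local pattern of a function of $r(u,\cdot)$ lies in $\mathcal N$, because the associated graph is disconnected. Also $G_u-K_jG_u\in\mathcal N$ by Lemma 2(a). Hence $w_u\in\mathcal N$ for every $u$.

The essential support of $w$ is closed and lies in a closed orthant. If it is nonempty, $\ell(\varepsilon)=\sum_{a\ne j}\varepsilon_a$ attains a minimum on it at some $u$. Then $w_u\ne0$. But $w_u(r(u,\varepsilon))$ vanishes where $\ell(\varepsilon)<\ell(u)$, first near $u$ and then, by rescaling about $u$, everywhere. This contradicts Lemma 2(b). ∎

### B.2 Perturbations That Leave the Data Unchanged

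Write $\partial_S$ for the derivative in direction $e_S$. In this subsection, products run over nonempty $S\subseteq\mathcal J\setminus\{j\}$.

**Lemma 4.** *Let $\Phi$ be smooth with compact support, and let $h=\prod_S(-\partial_S)\Phi$. For $\pi=(j,b_1,\dots,b_{J-1})$, put $B_i=\{b_i,\dots,b_{J-1}\}$. Then*

$$\int h\,\mathbb 1[r(v)=\pi]=\prod_{S\notin\{B_1,\dots,B_{J-1}\}}(-\partial_S)\Phi(v),\qquad \int h\,\mathbb 1[d(v)=j]=\prod_{|S|\ge2}(-\partial_S)\Phi(v).$$

*Proof.* The two sets are $\{v+\sum_is_ie_{B_i}:s_i>0\}$ and $\{v+\sum_{a\ne j}s_ae_a:s_a>0\}$. Both parametrizations have unit Jacobian. Integrate one variable at a time. ∎

We apply this to any population with binary outcomes in which $q$ is positive and continuous and $P(y^j=1\mid\varepsilon)$ is continuous and lies in $(0,1)$. For small $\lambda$, we may add $\lambda h/q$ to this conditional probability. This adds $\lambda h$ to $m_j$ and preserves Assumption 4 if it holds. The data are unchanged provided that

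$$\int h\,\mathbb 1[r(v)=\pi]=0\quad\text{for all }v\in V\text{ and all }\pi\text{ with }\pi_1=j.\tag{10}$$

### B.3 Proof of Proposition 3

*Sufficiency.* As $V$ is bounded, (a) places $G$ in an orthant, so (9) holds. Multiply by $g(y^j)$ and take expectations. Each $\mathbb E[g(y^j)K_jG_u(r(v))]$ is continuous in $v$, because $\varepsilon$ has a density. It is therefore determined by the data at every $v\in V$, including $v=u$. This gives (4), and $g=1$ gives $P(G)$.

*Necessity.* If (a) fails for $j$, we can change $y^j$ on the members of $G$ who never take $j$, and likewise for $k$. So suppose that (a) holds and some corner $u$ is not in $V$. Choose a neighborhood $U$ of $u$ that contains no point of $V$ and no other corner. Choose $\pi$ with $K_jG_u(\pi)\ne0$.

Let $\psi$ be a smooth density supported in $\{r(u,\varepsilon)=\pi,\ \|\varepsilon-u\|_\infty<\delta\}$, and set

$$\Phi(\varepsilon)=\int_{[0,\delta]^{2^{J-1}-1}}\psi\Big(\varepsilon+\sum_Ss_Se_S\Big)\,ds.$$

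For small $\delta$, $\Phi$ is supported in $U$. By Lemma 4, (10) holds, and the corners other than $u$ contribute nothing when (9) is integrated against $h$.

Moreover, $h$ equals $\psi$ plus signed translates $\psi(\cdot+\delta x)$, where each $x$ is a nonzero vector of nonnegative integers. These translates vanish on the orthant at $u$. Hence $\int_Gh=K_jG_u(\pi)\ne0$. The perturbation changes the payoff in $G$ and leaves the data unchanged. ∎

### B.4 Proofs of Corollaries 2 and 3

For Corollary 2, write $\xi=\varepsilon-v$, normalize $\xi_j=0$, and put $s=t_k-\xi_k$. Up to a null set, the group is

$$\{t_j<s<t_k,\quad \xi_a>(t_a-s)^+\text{ for all }a\ne j,k\}.\tag{11}$$

Its vertices have $\xi_a=(t_a-s)^+$ for all $a$, with $s$ at an endpoint or a kink. These are the points $\gamma(t_a)$ in the statement.

For $s\in[t_j,t_k]$, we have $\gamma(s)=v$ exactly when $s\ge\max_at_a$, and $\gamma(s)=v'$ exactly when $s\le\min_at_a$. So all the vertices lie in $\{v,v'\}$ if and only if $t$ takes only the values $t_j$ and $t_k$. ∎

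For Corollary 3, a stratum with positive measure is a convex polyhedron, up to its boundary. Each constraint that binds at a vertex $u$ says that two treatments $a,b$ are tied at the top for type $u$ at some $v\in V$. In particular $u_a-u_b=v_a-v_b\in\delta\mathbb Z$.

The graph of binding constraints is connected, so $u\in\delta\mathbb Z^J$ up to a constant. Connectedness also means that every $a$ is weakly best for type $u$ at some $v\in V$. This gives $u_a-u_b\le v_a-v_b\le c_{ab}$ for all $b$. Hence $u\in V$, and (4) applies. ∎

## C Proof of Identification at the Margin

### C.1 Sufficiency in Proposition 4

For a function $\phi$ of rankings, let $M(\phi;v)=\mathbb E[y^j\,\mathbb 1[d(v)=j]\,\phi(r(v))]$. This is observed for $v\in V$. It is a linear combination of integrals of $m_j$ over translated simplicial cones. Their derivatives are integrals over facets, which are continuous by Assumption 4. So $M(\phi;\cdot)$ is continuously differentiable.

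Call a set $A\ni j$ *resolved* if, for every $\phi$ that depends only on the order within $A$, the derivative of $M(\phi;\cdot)$ at $v^\circ$ is identified in all directions in $T+\operatorname{span}\{e_b:b\notin A\}$. The set $\mathcal J$ is resolved.

Suppose $A$ is resolved and $T$ splits $A$. Then $e_S\in T+\operatorname{span}\{e_b:b\notin A\}$ for some nonempty $S\subseteq A\setminus\{j\}$. We show that $A\setminus S$ is resolved.

Let $\phi$ depend only on the order within $A\setminus S$. For $l\in S$, put $\phi_l=\phi\cdot\mathbb 1[l\text{ is best in }S]$, and write $U_a=v^\circ_a-\varepsilon_a$. For $s>0$,

$$M(\phi_l;v^\circ)-M(\phi_l;v^\circ+se_S)=\mathbb E\big[y^j\phi;\ j\text{ best in }S^c,\ l\text{ best in }S,\ 0<U_j-U_l<s\big],$$

$$M(\phi;v^\circ)-M(\phi;v^\circ+se_l)=\mathbb E\big[y^j\phi;\ j\text{ best in }\mathcal J\setminus\{l\},\ 0<U_j-U_l<s\big].$$

The two events differ only where some other $b\in S$ also has $0<U_j-U_b<s$. By Assumption 4, the integral of $|m_j|$ over that set is $O(s^2)$. Hence

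$$\partial_lM(\phi;v^\circ)=\partial_SM(\phi_l;v^\circ).$$

The right side is identified because $A$ is resolved. The derivatives of $M(\phi;\cdot)$ along $T+\operatorname{span}\{e_b:b\notin A\}$ are identified for the same reason. So $A\setminus S$ is resolved.

By hypothesis, we can repeat this step as long as $k\in A$. We thus reach a resolved set that excludes $k$, and $\phi=1$ identifies $\partial_kM_j(v^\circ)$. Replacing $y^j$ by 1 identifies $\partial_kP_j(v^\circ)$. Exchanging $j$ and $k$ identifies $\partial_jM_k(v^\circ)$. Now apply (6).

### C.2 Necessity in Proposition 4

Suppose $T$ does not split some $A\supseteq\{j,k\}$. Write $\varepsilon_A$ for the coordinates in $A\setminus\{j\}$. The projection of $T$ on these coordinates contains no $e_S$ with $\emptyset\ne S\subseteq A\setminus\{j\}$. So there is a linear functional $\tau$ that vanishes on this projection and has $\tau(e_S)\ne0$ for all these $S$.

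Let $N=2^{|A|-1}-|A|$. Let $\chi$ be a smooth, compactly supported function equal to one near $v^\circ_A$. Set

$$\Phi(\varepsilon_A)=\chi(\varepsilon_A)\,\big[\tau(\varepsilon_A-v^\circ_A)\big]^{N+1},\qquad h(\varepsilon)=\psi(\varepsilon_{A^c})\prod_{\emptyset\ne S\subseteq A\setminus\{j\}}(-\partial_S)\Phi(\varepsilon_A).$$

Here $\psi$ is a smooth, compactly supported density, omitted if $A=\mathcal J$. We place its support so far out that, on the support of $h$ and for all $v$ near $V$, the treatments outside $A$ are ranked last and in a fixed order. This is possible because $V$ is bounded.

Apply Lemma 4 to the treatments in $A$. Each integral in (10) is either zero or a derivative of order $N$ of $\Phi$ at $v_A$. Since $\tau(v_A-v^\circ_A)=0$ for $v\in V$, all these derivatives vanish, and the data are unchanged. On the other hand, Lemma 4 shows that $\partial_kM_j(v^\circ)$ changes by

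$$\lambda\,(-1)^N(N+1)!\;\tau(e_k)\prod_{S\subseteq A\setminus\{j\},\,|S|\ge2}\tau(e_S)\ne0.$$

The other terms of (6) do not change. ∎

### C.3 Proof of Corollary 4

All margins are identified if and only if $T$ splits every $A$ with $|A|\ge2$. Let $T_A$ be the restriction of $T$ to $A$, modulo constants.

If $t$ splits $A$, it is constant on a subset $A'$ with $|A'|\ge|A|/2$. The restriction $T_A\to T_{A'}$ is onto and sends the nonzero vector $t$ to zero, so $\dim T_A\ge1+\dim T_{A'}$. Induction gives $\dim T\ge\lceil\log_2J\rceil$.

The binary-digit design splits every such $A$, because any two of its members differ in some digit. Finally, if $T$ contains no $e_S$ with $S$ nonempty and proper, it does not split $\mathcal J$. ∎

## D Proof of Identification with Fallible Reports

### D.1 Identification of the Index

We first recall the inversion argument of Hotz and Miller (1993). For a set $B$ of treatments, the distribution of the best reported member of $B$ determines $(v_b)_{b\in B}$ up to a constant. Indeed, suppose $v'-v$ is not constant on $B$, and let $S$ be the set of its maximizers in $B$. Moving from $v$ to $v'$ takes no one out of $S$, and brings an open set of values of $\eta$ into $S$. So the share of $S$ strictly rises.

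The top two reports reveal the best reported treatment other than $a$. Its conditional distribution is continuous in $z$, and hence known throughout $\mathcal Z$. The data therefore reveal, for all $z$, $z'$ and $a$, whether $v(z)-v(z')\in\mathbb Re_a$.

Let $v^*$ be the index of another structure that satisfies the assumptions and generates the same data. Let $\sigma$ and $\sigma^*$ map index values to the shares of first reports in the two structures. Both maps are continuous and injective. By invariance of domain, they are homeomorphisms onto their images. Since $\sigma\circ v=\sigma^*\circ v^*$, we have $v^*=\Psi\circ v$ for the continuous map $\Psi=(\sigma^*)^{-1}\circ\sigma$ on $V$. By the previous paragraph, points of $V$ that differ by a multiple of $e_a$ have images that differ by a multiple of $e_a$.

The remaining step is a classical argument from additive utility theory (Debreu, 1960). Use the coordinates $u_a=v_a-v_0$, $a=1,\dots,J-1$, on an open box in $V$. The directions $e_1,\dots,e_{J-1}$ show that $\Psi_a(u)=\psi_a(u_a)$ depends only on $u_a$. The direction $e_0=-(1,\dots,1)$ shows that, on a smaller box and for small $s$,

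$$\psi_a(u_a+s)-\psi_a(u_a)=\psi_b(u_b+s)-\psi_b(u_b)\quad\text{for all }a,b.$$

There are at least two coordinates, so this common increment does not depend on $u$. It is continuous and additive in $s$, and hence equals $\lambda s$ for some $\lambda$. Thus $\Psi(u)=\lambda u+c$ locally, and globally because $V$ is connected. Finally, $\sigma_a$ and $\sigma^*_a$ are strictly increasing in the index of $a$, so $\lambda>0$.

### D.2 Identification of Shares and Payoffs

Replacing $\varepsilon^*$ by $(\varepsilon^*-c)/\lambda$ gives the second structure the index $v$, without changing its potential choices or outcomes. The functions $M_j$ and $P_j$ of the two structures then agree on the open set $V$. So (6) identifies every margin.

By (11), the slice of $G$ at a given $s$ is the set of types for whom $j$ and $k$ are tied at the top at the index value $\gamma(s)$. Integrating $q$ and $m_k-m_j$ over each slice, and then over $s$, gives (7).

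Lastly, $\gamma(s)$ is the coordinatewise maximum of $v(z)$ and $v(z')-s$. Bounds on the differences $v_a-v_b$ are preserved under such maxima, so $\gamma(s)\in V$ whenever $V$ is a box. ∎
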